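\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The Sharp Approximation Threshold of Submodular Linear Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Minimum Linear Ordering Problem asks for an ordering of $n$ elements that minimizes the sum of a non-negative set function $f$ over its prefixes. For a submodular $f$, Abboud and Schwartz showed that the best ratio achievable with polynomially many value queries is $\Theta(\sqrt{n/\ln n})$. We determine the best ratio up to a factor of $1+o(1)$, as a function of the number $Q$ of queries. Whenever $n^{\omega(1)}\le Q\le e^{o(n)}$, it equals
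\[
\left(\frac{\sqrt2}{\pi}+o(1)\right)\sqrt{\frac{n}{\ln Q}} .
\]
The upper bound is attained in time $Q$ for every submodular $f$. The lower bound holds even for a symmetric $f$, for which the best known hardness was $2$. We also give a deterministic polynomial-time $O(\sqrt{n/\ln n})$-approximation.
\end{abstract}

\section{Introduction}
An instance of the Minimum Linear Ordering Problem (MLOP) is a set function $f\colon 2^N\to\mathbb{R}_{\ge0}$ on a ground set $N$ of size $n$. Writing $N_{\sigma,i}$ for the first $i$ elements of an ordering $\sigma$ of $N$, one seeks to minimize
\[
\val(\sigma)\triangleq\sum_{i=1}^{n-1}f(N_{\sigma,i}).
\]
The minimum is denoted by $\OPT$, or $\OPT(f)$. This formulation is due to Iwata, Tetali and Tripathi~\cite{ITT}. We study the case in which $f$ is submodular, that is, $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B\subseteq N$. It includes Minimum Linear Arrangement and Minimum Containing Interval Graph.

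For a symmetric submodular $f$, meaning $f(S)=f(N\setminus S)$ for all $S$, Katzelnick and Schwartz~\cite{KS} obtained an $O(\sqrt{n/\ln n})$-approximation. Abboud and Schwartz~\cite{AS} recently obtained the same guarantee without symmetry, by a randomized algorithm. They also proved that polynomially many queries cannot give a ratio of $o(\sqrt{n/\ln n})$.

These bounds leave two gaps. First, they match only up to a constant factor. In the oracle model this is a substantial gap, since a constant factor in the ratio corresponds to a constant power of the number of queries. Second, the hard instances of~\cite{AS} are not symmetric, so the symmetric case remained between the hardness of $2$ in~\cite{ITT} and the upper bound of~\cite{KS}. We close both gaps.

\paragraph*{Value-Oracle Model.}
The function is accessed through queries that return $f(S)$ for a chosen set $S$. Running time counts queries, arithmetic operations and draws of uniform numbers from $[0,1]$. Our lower bound counts only queries.

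\subsection{Our Result}
Throughout, $\kappa\triangleq\sqrt2/\pi\approx0.450$. Our main result is the following algorithm.

\begin{theorem}\label{thm:upper}
For every $\eta>0$ there is a constant $C$ such that, whenever $n^C\le Q\le e^{n/C}$, the following holds. Given a non-negative submodular $f$ on $n$ elements, a randomized algorithm running in time $Q$ finds, with probability at least $1-1/n$, an ordering $\sigma$ with
\[
\val(\sigma)\le(1+\eta)\,\kappa\sqrt{n/\ln Q}\cdot\OPT.
\]
\end{theorem}

The constant $\kappa$ cannot be improved, even for symmetric functions.

\begin{theorem}\label{thm:lower}
Let $n\ge2$. For every randomized algorithm making at most $Q$ queries there is a non-negative symmetric submodular $f$ on $n$ elements on which, with probability at least $1-1/n$, its output $\sigma$ satisfies
\[
\val(\sigma)\ge\frac{n-1}{n+1}\,\kappa\sqrt{\frac{n}{\ln(2n^2(Q+n))}}\cdot\OPT>0.
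\]
\end{theorem}

Thus the best ratio is $(\kappa+o(1))\sqrt{n/\ln Q}$ whenever $\ln Q/\ln n\to\infty$ and $\ln Q/n\to0$, with or without symmetry. Equivalently, for $\omega(1)\le\alpha\le o(\sqrt{n/\ln n})$, both the query complexity and the time complexity of an $\alpha$-approximation are $\exp\bigl((2/\pi^2+o(1))\,n/\alpha^2\bigr)$. Theorem~\ref{thm:lower} also shows that the algorithm of~\cite{KS} is optimal up to a constant factor.

Along the way we show that the right order of magnitude does not require randomness.

\begin{theorem}\label{thm:det}
For every integer $\ell\ge1$, MLOP with a non-negative submodular $f$ has a deterministic $(1+40\sqrt{n/\ell})$-approximation running in time $2^\ell\poly(n)$.
\end{theorem}

Taking $\ell=\lceil\ln n\rceil$ derandomizes the guarantee of~\cite{AS}. Our results do not give the exact constant at the two ends of the range. For $Q=n^c$ and $Q=e^{n/c}$ with a large fixed $c$, the bounds differ by a factor that tends to $1$ only as $c\to\infty$.

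\subsection{Our Techniques}
\paragraph*{Algorithmic Approach.}
Recursive balanced cutting, used in~\cite{KS,AS}, loses a constant factor by design. We recurse only on a cut so sparse that its cost is covered by the better ratio available on the two smaller instances. The difficulty then lies in instances where we find no such cut.

This failure carries information. Let $R$ be a cheap prefix of an optimal ordering. As Svitkina and Fleischer~\cite{SF} observed, submodular minimization turns any bounded vector that is well correlated with $R$ into a sparse cut. So none of the vectors we examine is well correlated with $R$.

In this situation we output a random ordering, obtained by sorting independent uniform numbers after suitable shifts. Its vector $y$ of marginal values always satisfies $y(R)\le f(R)$. In the analysis we tilt the distribution so that $R$ tends to come early. The direct effect of the tilt raises $y(R)$ in proportion to the expected cost of the ordering, which bounds that cost in terms of $f(R)$. It remains to show that the indirect effects, of elements on one another, do not cancel this gain. If they did, one of $Q$ samples would reveal a vector correlated with $R$, provided that the tilt has relative entropy about $\ln Q$.

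Three further steps are needed to get the exact constant.
\begin{enumerate}
\item Tilting the whole ordering within this entropy budget would lose a factor of $2/\sqrt3$. We examine one narrow window of thresholds at a time, so that each window can use the entire budget.
\item A single element may strongly influence another. Such pairs are almost never separated by $R$, so we merge them. Once all influences are small, the argument of Kahn, Kalai and Linial~\cite{KKL} shows that the marginals concentrate.
\item The above needs bounded marginals. We therefore solve a Lipschitz relaxation of $f$ and convert its solution back with a small additive loss.
\end{enumerate}

\paragraph*{Hardness Approach.}
We keep the idea of~\cite{AS} of hiding a random ordering inside the function $\min\{|S|,n-|S|\}$. We encode the ordering as a weighted path and take the Lipschitz envelope of its cut function, which is automatically symmetric and submodular. The edge at position $tn$ gets weight about $\sqrt{2t(1-t)n\ln Q}$, just enough to stay hidden from $Q$ queries. Every ordering appears to cost about $n^2/4$, and $\kappa$ arises from $\int_0^1\sqrt{t(1-t)}\,dt=\pi/8$.

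\subsection{Related Work}
For a monotone submodular $f$, MLOP has a $2$-approximation~\cite{ITT}; see~\cite{FGSTW} for refinements and NP-hardness results. For a supermodular $f$ the best ratio is $4$~\cite{FLT,ITT}. Minimum Linear Arrangement has an $O(\sqrt{\ln n}\ln\ln n)$-approximation~\cite{CHKR,FL}, improving on recursive cutting~\cite{LR}.

The ratio $\sqrt{n/\ln n}$ was shown in~\cite{SF} to be tight for submodular sparsest cut, even for symmetric functions. It also appears in oracle algorithms for the diameter of a convex body~\cite{BGKKLS,KN}, and our deterministic family of test vectors is in the spirit of~\cite{BGKKLS}. Our recursion adapts the global cuts of~\cite{AS}. We are not aware of earlier work determining the leading constant for MLOP.

\paragraph*{Paper Organization.}
Section~\ref{sec:prelim} collects tools. Section~\ref{sec:alg} proves Theorems~\ref{thm:upper} and~\ref{thm:det}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:lower}. Two standard calculations are in Appendix~\ref{app}.

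\section{Preliminaries}\label{sec:prelim}
All set functions are non-negative and submodular. We assume $f(\varnothing)=f(N)=0$, since lowering these two values preserves submodularity and does not affect the objective. Write $\bar S=N\setminus S$, and $p(S)=\sum_{v\in S}p_v$ for $p\in\mathbb{R}^N$. A \emph{cut} is a set $T\notin\{\varnothing,N\}$. Its sparsity is $\phi(T)\triangleq f(T)/\min\{|T|,|\bar T|\}$, and it is \emph{sparse} if $\phi(T)<1$. We call $f$ \emph{$\Lambda$-Lipschitz} if $|f(S)-f(T)|\le\Lambda|S\triangle T|$ for all $S,T$.

\paragraph*{Submodularity Preserving Operations.}
Minimizing a submodular function over some of its coordinates gives a submodular function of the others. Moreover, $f(T)+\Lambda|S\triangle T|$ is submodular in the pair $(S,T)$. Hence the \emph{projection} onto $A\subseteq N$ and the \emph{envelope},
\[
f_A(S)\triangleq\min\{f(X)\colon X\cap A=S\}\quad(S\subseteq A),\qquad
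f^\Lambda(S)\triangleq\min_{T\subseteq N}\{f(T)+\Lambda|S\triangle T|\},
\]
are submodular. Both vanish on the empty set and on their ground set. Each can be evaluated, with a minimizer, by one submodular minimization, which takes polynomial time~\cite{GLS}. A projection of a projection of $f$ is a projection of $f$. The envelope is $\Lambda$-Lipschitz, non-decreasing in $\Lambda$, and at most $f$.

\paragraph*{Testing a Vector.}
For $R\subseteq N$ let $c^R\triangleq\ind_R-(|R|/n)\ind_N$. The next lemma is a form of the sparsest cut step of~\cite{SF}. We refer to running it as \emph{testing} $p$.

\begin{lemma}\label{lem:test}
Let $n\ge2$. Given $p\in\mathbb{R}^N$, one can find in polynomial time a cut $T$ such that
\[
\phi(T)\cdot|\langle p,c^R\rangle|\le2\|p\|_\infty f(R)\qquad\text{for every }R\subseteq N.
\]
\end{lemma}
\begin{proof}
If $p$ is constant, any cut works. Otherwise let $T$ minimize $f(T)/|\langle p,c^T\rangle|$ among sets with a non-zero denominator. Since $T\mapsto\langle p,c^T\rangle$ is modular, this amounts to two line searches in the submodular polyhedron, which take strongly polynomial time~\cite{Nagano,GGJ}. The claim follows from $|\langle p,c^T\rangle|\le\|p\|_\infty\|c^T\|_1\le2\|p\|_\infty\min\{|T|,|\bar T|\}$.
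\end{proof}

The following family of test vectors is constructed in Appendix~\ref{app}.

\begin{lemma}\label{lem:signs}
For integers $r,\ell\ge1$ one can construct deterministically, in time $2^\ell\poly(r)$, a family $\mathcal P(r,\ell)\subseteq\{\pm1\}^r$ such that for every $z\in\mathbb{R}^r$,
\[
\max_{p\in\mathcal P(r,\ell)}\langle p,z\rangle\ge\min\{1,\sqrt{\ell/r}\}\cdot\|z\|_1/\sqrt6.
\]
\end{lemma}

\paragraph*{Greedy Vectors.}
Given $x\in\mathbb{R}^N$, order $N$ by decreasing $x$, breaking ties by a fixed order. Let $P_v$ be the set of elements preceding $v$, and let $y_v\triangleq f(P_v\cup\{v\})-f(P_v)$. It is classical~\cite{Edmonds,Lovasz} that
\begin{equation}\label{eq:greedy}
y(N)=0,\qquad y(S)\le f(S)\ \text{ for all }S,\qquad \langle y,x\rangle=\int_{-\infty}^{\infty}f(\{v\colon x_v>s\})\,ds.
\end{equation}

\paragraph*{Sampling Without Replacement.}
\begin{lemma}[Serfling~\cite{Serfling}; see also~\cite{BM}]\label{lem:serfling}
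If $p\in[-1,1]^N$, $p(N)=0$, and $S$ is a uniformly random set of size $i\ge1$, then for every $w>0$,
\[
\Pr[|p(S)|\ge w]\le2\exp\left(-\frac{nw^2}{2i(n-i+1)}\right).
\]
\end{lemma}

\section{\texorpdfstring{$(\kappa+o(1))\sqrt{n/\ln Q}$}{Sharp}-Approximation Algorithm}\label{sec:alg}

\paragraph*{Analysis Notations.}
Fix $\eta\le1/20$, smaller than a suitable absolute constant. It suffices to prove Theorem~\ref{thm:upper} with $O(\eta)$ in place of $\eta$. The notations $O(\cdot)$ and $\poly(\cdot)$ hide only absolute constants. For a parameter $L$, which will be about $\ln Q$, put
\[
\eps\triangleq\sqrt{L/n},\qquad \ell\triangleq\lfloor L\rfloor.
\]
We work in the range $C\ln n\le L\le n/C$ with $n\ge2$. Taking $C$ large makes $n$ and $L/\ln n$ as large, and $\eps$ as small, as we wish.

\paragraph*{Analysis Overview.}
There are two main lemmas. The first says that recursing on a sufficiently sparse cut loses nothing. Its part (i) is the counting argument of~\cite{AS}, stated for projections.

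\begin{lemma}\label{lem:split}
\emph{(i)} If $A_1,\dots,A_r\subseteq N$ are disjoint, then $\sum_j\OPT(f_{A_j})\le\OPT(f)$.

\emph{(ii)} Let $\alpha(s)=\gamma\sqrt s+\gamma'$ with $\gamma,\gamma'\ge0$, and let $T$ be a cut with $\phi(T)\le\gamma\OPT/(2n^{3/2})$. An $\alpha(|T|)$-approximate ordering for $f_T$, followed by an $\alpha(|\bar T|)$-approximate ordering for $f_{\bar T}$, is $\alpha(n)$-approximate for $f$.
\end{lemma}

The second finds either such a cut or a good ordering.

\begin{lemma}\label{lem:dichotomy}
There is $C=C(\eta)$ such that for $C\ln n\le L\le n/C$ there is a randomized procedure running in time $e^{(1+4\eta)L}\poly(n)$ with the following guarantee. If $\OPT\le10\eps n^2$, then with probability at least $1-e^{-n}$ it returns a sparse cut or an ordering of value at most
\[
\kappa\OPT/\eps+O(\eta)n^2.
\]
\end{lemma}

We first derive the two algorithmic theorems. Theorem~\ref{thm:det} uses only Lemma~\ref{lem:split}, and it serves as a subroutine afterwards.

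\begin{proof}[Proof of Theorem~\ref{thm:det}]
If $n\le\ell$, solve the instance exactly by dynamic programming over subsets. Otherwise test every vector of $\mathcal P(n,\ell)$, take the sparsest cut $T$ found, and recurse on $f_T$ and $f_{\bar T}$. There are fewer than $2n$ calls, each on a projection of the input.

We have $\sum_{i=1}^{n-1}\frac in(1-\frac in)\ge n/8$. So some proper prefix $R$ of an optimal ordering, of size $tn$, has $f(R)\le8t(1-t)\OPT/n$. Since $\|c^R\|_1=2t(1-t)n$, Lemmas~\ref{lem:test} and~\ref{lem:signs} give
\[
\phi(T)\le\frac{2f(R)}{2t(1-t)n\sqrt{\ell/(6n)}}\le\frac{20\OPT}{\sqrt\ell\,n^{3/2}}.
\]
The theorem follows by induction from Lemma~\ref{lem:split}(ii), with $\gamma=40/\sqrt\ell$ and $\gamma'=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $C_1\ge1$ be the constant of Lemma~\ref{lem:dichotomy}. Set $L=\ln Q/(1+5\eta)$, and keep $L$ fixed during the recursion. On an instance $f$ with $s\le n$ elements, do the following, with $\eps=\sqrt{L/s}$.
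\begin{enumerate}
\item Run Theorem~\ref{thm:det}. Return its ordering if $s\le C_1L$ or if its value is $0$.
\item Use that value to list $O(\ln s)$ numbers $\lambda>0$, one of which satisfies $5\eps s^2\lambda\le\OPT\le10\eps s^2\lambda$. Run Lemma~\ref{lem:dichotomy} on $f/\lambda$ for each of them.
\item If any cut was returned, take the cut $T$ that is sparsest for $f$, recurse on $f_T$ and $f_{\bar T}$, and concatenate. Return the best ordering obtained.
\end{enumerate}
At most $n$ calls reach step 2. In each, the run with the correct $\lambda$ fails with probability at most $e^{-s}\le e^{-L}\le n^{-2}$. Assume that none fails.

We show by induction that the ratio is at most $\gamma\sqrt s+\gamma'$, where $\gamma=(\kappa+O(\eta))/\sqrt L$ and $\gamma'=1+60\sqrt{C_1}$. This holds if we stop in step 1. If the correct run returns an ordering, its value is at most $\kappa\OPT/\eps+O(\eta)s^2\lambda\le\gamma\sqrt s\OPT$. If it returns a cut, then since $\kappa\ge2/5$,
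\[
\phi(T)<\lambda\le\frac{\OPT}{5\sqrt L\,s^{3/2}}\le\frac{\gamma\OPT}{2s^{3/2}},
\]
and Lemma~\ref{lem:split}(ii) applies. For large $C$ we have $\gamma'\le\eta\sqrt{n/L}$, and the total time $e^{(1+4\eta)L}\poly(n)$ is at most $Q$.
\end{proof}

\paragraph*{Proving Lemma~\ref{lem:split}.}
\begin{proof}
(i) Fix an optimal ordering. For each $j$ and $1\le i<|A_j|$, take its prefix $X$ ending at the $i$th element of $A_j$. These prefixes are proper and distinct, and $f(X)\ge f_{A_j}(X\cap A_j)$. For a fixed $j$, the sets $X\cap A_j$ are the proper prefixes of an ordering of $A_j$. Summing proves the claim.

(ii) For $S\subseteq T$, let $X$ attain $f_T(S)$. Then $f(S)=f(X\cap T)\le f_T(S)+f(T)$, by submodularity and non-negativity. Similarly, if $S\subseteq\bar T$ and $X$ attains $f_{\bar T}(S)$, then $f(T\cup S)=f(T\cup X)\le f_{\bar T}(S)+f(T)$. Put $s=\min\{|T|,|\bar T|\}$. By (i), the concatenation has value at most
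\[
\alpha(n-s)\OPT+nf(T)\le\left(\alpha(n-s)+\frac{\gamma s}{2\sqrt n}\right)\OPT\le\alpha(n)\OPT.\qedhere
\]
\end{proof}

\paragraph*{Proving Lemma~\ref{lem:dichotomy}.}
We reduce to the following special case.

\begin{lemma}\label{lem:lipschitz}
For every $\Lambda\ge1$, Lemma~\ref{lem:dichotomy} holds for $\Lambda$-Lipschitz functions, with $C=C(\eta,\Lambda)$. The constant in $O(\eta)$ does not depend on $\Lambda$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
Let $M=\lceil1/\eta\rceil$, $\Lambda_0=1$ and $\Lambda_{s+1}=22(\Lambda_s/\eta)^4$. Apply Lemma~\ref{lem:lipschitz} to $f^{\Lambda_M}$, whose optimum is at most $\OPT$, and assume that it succeeds. Suppose it returns a sparse cut $T$, and let $T'$ attain $f^{\Lambda_M}(T)$. Then
\[
f(T')<\min\{|T|,|\bar T|\}-|T\triangle T'|\le\min\{|T'|,|\bar T'|\},
\]
so we return the sparse cut $T'$.

Otherwise we have an ordering with prefixes $S_0,\dots,S_n$. The sums $\Phi_s=\sum_if^{\Lambda_s}(S_i)$ satisfy
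\[
0\le\Phi_0\le\dots\le\Phi_M\le\kappa\OPT/\eps+O(\eta)n^2\le5n^2.
\]
Choose $s<M$ with $\Phi_{s+1}-\Phi_s\le5\eta n^2$. Write $\Lambda=\Lambda_s$, $\Lambda'=\Lambda_{s+1}$, $g=f^\Lambda$, and $e_i=f^{\Lambda'}(S_i)-g(S_i)\ge0$. Put $\zeta=(\eta/\Lambda)^2$ and $w=\lfloor\zeta n\rfloor\ge\zeta n/2$, so that $\Lambda'=22/\zeta^2$.

\emph{A coarse chain.}
Split $\{1,\dots,n-1\}$ into intervals of lengths between $w$ and $2w$, and pick an index minimizing $e_i$ from each. Adding $0$ and $n$ gives indices $0=i_0<\dots<i_r=n$, with gaps at most $4w$ and $\sum_je_{i_j}\le5\eta n^2/w$.

Let $T_j$ attain $f^{\Lambda'}(S_{i_j})$; then $T_0=\varnothing$ and $T_r=N$. By the submodularity of $f(T)+\Lambda'|S\triangle T|$ in $(S,T)$, the set $T_{j-1}\cup T_j$ also attains $f^{\Lambda'}(S_{i_j})$. So we may assume that the $T_j$ form a chain. They satisfy
\begin{equation}\label{eq:chain}
|T_j\triangle S_{i_j}|\le w,\qquad f(T_j)\le g(T_j)+e_{i_j}.
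\end{equation}
The first bound holds because $\Lambda'|T_j\triangle S_{i_j}|\le g(S_{i_j})+e_{i_j}\le\Lambda n+5\eta n^2/w\le11n/\zeta$. The second holds because $f(T_j)=g(S_{i_j})+e_{i_j}-\Lambda'|T_j\triangle S_{i_j}|$ and $g$ is $\Lambda$-Lipschitz.

\emph{Refining the chain.}
Each block $A_j=T_j\setminus T_{j-1}$ has at most $6w$ elements. Order it by applying Theorem~\ref{thm:det} to $f_{A_j}$, and concatenate the blocks. Let $V$ be the total value of these orderings under their respective functions. By Lemma~\ref{lem:split}(i), and since we may assume $\eps\le\eta/\Lambda$,
\[
V\le\bigl(1+40\sqrt{6w/\ell}\bigr)\cdot10\eps n^2=O(\eta/\Lambda)n^2.
\]
For each non-empty prefix $P$ of each block $A_j$, compute a set $X$ attaining $f_{A_j}(P)$. If some $X$ is a sparse cut, return it. Otherwise $\min\{|X|,|\bar X|\}\le f(X)$ for all of them, and we return the concatenation.

Consider its prefix $Y=T_{j-1}\cup P=(X\cup T_{j-1})\cap T_j$, and let $i=|Y|$. Two applications of submodularity give
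\[
f(Y)\le f(X)+f(T_{j-1})+f(T_j)-f(X\cap T_{j-1})-f(X\cup T_j).
\]
If $|X|\le f(X)$, then $f(X\cup T_j)\ge g(T_j)-\Lambda f(X)$. If $|\bar X|\le f(X)$, then $f(X\cap T_{j-1})\ge g(T_{j-1})-\Lambda f(X)$. In both cases, \eqref{eq:chain} yields
\[
f(Y)\le2\Lambda f(X)+\max\{g(T_{j-1}),g(T_j)\}+e_{i_{j-1}}+e_{i_j}.
\]
Since $i_{j-1}-w\le i\le i_j+w$, both $T_{j-1}$ and $T_j$ differ from $S_i$ in at most $6w$ elements. So the maximum is at most $g(S_i)+6\Lambda w$. Summing over all prefixes, the value of our ordering is at most
\[
2\Lambda V+\Phi_s+6\Lambda wn+12w\sum_je_{i_j}\le\Phi_M+O(\eta)n^2.\qedhere
\]
\end{proof}

\paragraph*{Proving Lemma~\ref{lem:lipschitz}.}
For the rest of this section $f$ is $\Lambda$-Lipschitz, so greedy vectors lie in $[-\Lambda,\Lambda]^N$. We write $O_*(\cdot)$ when the hidden constant may depend on $\eta$ and $\Lambda$.

A \emph{state} consists of a partition $\mathcal B$ of $N$ into \emph{clusters} and a vector $\theta\in\mathbb{R}^N$. Let $B(v)$ be the cluster containing $v$. Draw $U=(U_B)_{B\in\mathcal B}$ uniformly from $[0,1]^{\mathcal B}$ and set
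\[
x_v\triangleq\theta_v+U_{B(v)}.
\]
Sorting by decreasing $x$ gives the \emph{random ordering} of the state, with greedy vector $y=y(U)$. Let $U^B$ denote $U$ with coordinate $B$ redrawn independently, and define
\[
G\triangleq\E\langle y,x\rangle,\qquad m\triangleq\E y,\qquad d_v\triangleq\E[(2U_{B(v)}-1)y_v],\qquad I_{v,B}\triangleq\E|y_v(U)-y_v(U^B)|,
\]
where the \emph{influence} $I_{v,B}$ is defined for $B\ne B(v)$. Since $y(N)=0$,
\begin{equation}\label{eq:degree}
d(N)=2\bigl(G-\langle m,\theta\rangle\bigr).
\end{equation}

Let $Y_v(u,U)$ be the value of $y_v$ when $U_{B(v)}$ is replaced by $u$. This makes sense for all real arguments. By submodularity, $Y_v$ is non-decreasing in $u$ and non-increasing in each $U_B$ with $B\ne B(v)$. It is unchanged if all its arguments are shifted by the same amount.

Put $k=\lceil1/\eta\rceil$. For $j=1,\dots,k$, define the periodic window $W_j\triangleq[\frac{j-1}k,\frac jk)+\mathbb{Z}$ and
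\[
h^j_v(U)\triangleq\int_0^1\ind[\theta_v+u\in W_j]\,Y_v(u,U)\,du,\qquad h\triangleq\sum_{j=1}^kh^j.
\]
Then $\E h=m$. The integrands are step functions with $O(n+k)$ pieces, so $h^j(U)$ can be computed in polynomial time.

\begin{lemma}\label{lem:state}
The following hold in every state.
\begin{enumerate}
\item[(a)] If $\|U-U'\|_\infty\le s$, then $\int_0^1|Y_v(u,U)-Y_v(u,U')|\,du\le4\Lambda s$.
\item[(b)] $\sum_{B\ne B(v)}I_{v,B}\le4\Lambda$ for every $v$, and $\sum_{v\notin B}I_{v,B}\le2\Lambda|B|$ for every $B$.
\item[(c)] If all clusters have size at most $2K$, the random ordering has expected value at most $nG+4K\Lambda n$.
\item[(d)] For all $\rho,\beta>0$ there is $\delta>0$, depending only on $\Lambda,\rho,\beta$, with this property. If $I_{v,B}<\delta$ for all $B\ne B(v)$, then for every $j$ and independent uniform $U,U'$,
\[
\Pr\bigl[|h^j_v(U)-h^j_v(U')|>\rho/2\bigr]\le\beta.
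\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both terms lie between $Y_v(u-s,U)$ and $Y_v(u+s,U)$. The difference of these bounds integrates to $\int_{1-s}^{1+s}Y_v-\int_{-s}^{s}Y_v\le4\Lambda s$.

(b) By (a), $h_v$ is $4\Lambda$-Lipschitz in the maximum norm, so $\|\nabla h_v\|_1\le4\Lambda$ almost everywhere. The sign of $Y_v(u,U)-Y_v(u,U^B)$ does not depend on $u$. Hence $I_{v,B}=\E|h_v(U)-h_v(U^B)|\le\E|\partial_Bh_v|$, which proves the first bound. When $U_B$ changes, all $y_v$ with $v\notin B$ move in the same direction. Their sum equals $-y(B)$, which moves by at most $2\Lambda|B|$. This proves the second bound.

(c) Let $S(s)=\{v'\colon x_{v'}>s\}$. Almost surely, $P_v\cup\{v\}$ agrees with $S(x_v)$ outside $B(v)$. The sets $S(s)\setminus B(v)$ are independent of $x_v$. Therefore
\[
\E f(P_v\cup\{v\})\le2K\Lambda+\int_{\theta_v}^{\theta_v+1}\E f(S(s)\setminus B(v))\,ds\le4K\Lambda+G,
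\]
where the last step uses~\eqref{eq:greedy} and $f\ge0$. Now sum over $v$.

Part (d) is proved in Appendix~\ref{app}.
\end{proof}

Set $\rho=\eta^2/k$ and $\beta=\eta^2/(k\Lambda)$, and take $\delta$ from Lemma~\ref{lem:state}(d). Choose a large integer $K$, and then a small $\mu>0$, such that
\begin{equation}\label{eq:params}
\left(\frac{150}{\eta\sqrt K}+2K\mu\right)\left(1+\frac{2\Lambda}{\delta}\right)\le\beta.
\end{equation}
All these constants depend only on $\eta$ and $\Lambda$. A cluster is \emph{large} if it has at least $K$ elements, and \emph{small} otherwise. Let $\clip$ round each coordinate of a vector to the nearest point of $[-\rho,\rho]$. The procedure is Algorithm~\ref{alg:main}. It stops as soon as any test yields a sparse cut, and returns that cut.

\begin{algorithm}[ht]
\caption{Sparse Cut or Random Ordering}\label{alg:main}
\begin{algorithmic}[1]
\State $\mathcal B\gets$ the partition into singletons
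\State \textbf{start a phase:} $\theta\gets0$; let $r$ be the number of large clusters\label{ln:phase}
\State if $r>0$, then for each $p\in\mathcal P(r,\ell)$ test the vector equal to $p_B$ on each large $B$ and $0$ elsewhere\label{ln:large}
\For{$n^3$ iterations}
\State compute empirical averages $\hat m,\hat d,\hat I$ of $m,d,I$ from $n^{10}$ samples; test $\hat m$ and $\hat d$
\State \emph{link} distinct small clusters $B,B'$ whenever $\hat I_{v,B'}\ge\delta/2$ for some $v\in B$
\State find a maximal matching of links\label{ln:match}
\State if it has at least $\mu n$ links, merge each matched pair and go to line~\ref{ln:phase}
\State draw and record $n^3$ random orderings of the state $(\mathcal B,\theta)$
\For{each $j\le k$, and $\lceil n^2e^{(1+4\eta)L}\rceil$ times}
\State draw independent uniform $U,U'$ and test $\clip(h^j(U)-h^j(U'))$\label{ln:clip}
\EndFor
\State $\theta\gets\theta-\hat m/n$
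\EndFor
\State \Return the best recorded ordering
\end{algorithmic}
\end{algorithm}

Each merging step removes at least $\mu n$ clusters, so there are at most $1+1/\mu$ phases. This gives the claimed running time. Only small clusters are merged, so all clusters have size at most $2K$.

The analysis uses a single cheap set. For large $n$, the sum of $\sqrt{(i/n)(1-i/n)}$ over $\eta n\le i\le(1-\eta)n$ is at least $(\pi/8-2\eta)n$. So an optimal ordering has a prefix $R$, of size $tn$ with $t\in[\eta,1-\eta]$, such that
\begin{equation}\label{eq:R}
f(R)\le\frac{\sqrt{t(1-t)}\,\OPT}{(\pi/8-2\eta)n}\le20\eps n.
\end{equation}
Fix $R$, write $c=c^R$, and put
\[
a\triangleq\frac{4\eps}{\sqrt{2t(1-t)}},\qquad b\triangleq2t(1-t)\,a=4\eps\sqrt{2t(1-t)}.
\]
Note that $a\le b/\eta$, $b\ge4\eps\sqrt\eta$, and $a^2t(1-t)n=8L$. In a given state, let $\mathcal E_j$ be the event
\[
\bigl|\langle\clip(h^j(U)-h^j(U')),c\rangle\bigr|>2\rho f(R).
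\]

With probability at least $1-e^{-n}$, the following hold in every iteration, for the steps that are executed.
\begin{itemize}
\item All estimates are accurate to within $n^{-4}$. This follows from Hoeffding's inequality.
\item One of the recorded orderings has value at most its expectation plus $n$. Values lie in $[0,\Lambda n^2]$, so by Markov's inequality each draw succeeds with probability at least $1/(2\Lambda n)$.
\item If $\Pr[\mathcal E_j]>e^{-(1+4\eta)L}$, then $\mathcal E_j$ occurs in one of the trials of line~\ref{ln:clip}.
\end{itemize}
From now on, assume that these hold and that no sparse cut is found. By Lemma~\ref{lem:test},
\begin{equation}\label{eq:tested}
|\langle p,c\rangle|\le2\|p\|_\infty f(R)\qquad\text{for every tested vector }p.
\end{equation}
In particular, $\langle m,c\rangle$ and $\langle d,c\rangle$ are $O_*(\eps n)$ in absolute value in every iteration. Also, in every iteration of the last phase,
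\begin{equation}\label{eq:rare}
\Pr[\mathcal E_j]\le e^{-(1+4\eta)L}\qquad\text{for all }j.
\end{equation}

Call a cluster \emph{mixed} if it meets both $R$ and $\bar R$. Call an element $v$ \emph{rough} if $I_{v,B}\ge\delta$ for some $B\ne B(v)$.

\begin{lemma}\label{lem:clusters}
In every iteration of the last phase, $O_*(\eps n)$ elements lie in mixed clusters, and at most $\beta n$ elements are rough.
\end{lemma}
\begin{proof}
Consider an iteration of any phase. Write $f(v\mid S)=f(S\cup\{v\})-f(S)$, and define
\[
s_v\triangleq\begin{cases}f(v\mid P_v\cap R)-y_v,&v\in R,\\ y_v-f(v\mid P_v\cup R),&v\notin R.\end{cases}
\]
Submodularity gives $s_v\ge0$. The sums over $R$ and over $\bar R$ both telescope to $f(R)-y(R)$. Since $m(R)=\langle m,c\rangle$, we get $\sum_v\E s_v=O_*(\eps n)$.

If $v\in R$ and $B\subseteq\bar R$, redrawing $U_B$ does not change $P_v\cap R$. If $v\notin R$ and $B\subseteq R$, it does not change $P_v\cup R$. In both cases $I_{v,B}=\E|s_v(U)-s_v(U^B)|\le2\E s_v$. Hence a link between a cluster inside $R$ and a cluster inside $\bar R$ contains an element $v$ with $\E s_v\ge\delta/8$. A matching has only $O_*(\eps n)$ such links, and no other merge increases the number of mixed clusters. There are $O_*(1)$ phases and clusters have size $O_*(1)$, so the first claim follows.

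Next, let $z_B=c(B)$ for each large cluster $B$. There are at most $n/K$ large clusters, and $\min\{1,\sqrt{\ell K/n}\}\ge\eps\sqrt{K/2}$. So line~\ref{ln:large}, Lemma~\ref{lem:signs}, \eqref{eq:R} and~\eqref{eq:tested} give $\|z\|_1\le140n/\sqrt K$. If $B$ is not mixed, then $|z_B|\ge\eta|B|$. By the first claim, the large clusters therefore contain at most $150n/(\eta\sqrt K)$ elements in total.

Fix an iteration of the last phase. Let $X$ be the union of the large clusters and of those matched in line~\ref{ln:match}. The matched clusters contain at most $2K\mu n$ elements. If $I_{v,B}\ge\delta$, then $v\in X$ or $B\subseteq X$, because the matching is maximal. By Lemma~\ref{lem:state}(b), at most $|X|(1+2\Lambda/\delta)$ elements are rough. Now apply~\eqref{eq:params}.
\end{proof}

The next lemma is where the constant is determined.

\begin{lemma}\label{lem:tilt}
In every iteration of the last phase,
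\[
f(R)\ge m(R)+b\bigl(G-\langle m,\theta\rangle\bigr)-O(\eta)\,bn.
\]
\end{lemma}
\begin{proof}
Put $c_B=0$ if $B$ is mixed. Otherwise let $c_B$ be the common value of $c_v$ for $v\in B$. Let $\tilde U$ have independent coordinates, where $\tilde U_B$ has density $1+ac_B(2u-1)$ on $[0,1]$. Its distribution function is $u-ac_Bu(1-u)$, so we can couple $\tilde U$ with $U$ such that $\|\tilde U-U\|_\infty\le a/4$.

Let $D_v(U)=\int_0^1(2u-1)Y_v(u,U)\,du$, so that $\E D_v(U)=d_v$. Integrating over $\tilde U_{B(v)}$ first gives $\E y_v(\tilde U)=\E h_v(\tilde U)+ac_{B(v)}\E D_v(\tilde U)$. By~\eqref{eq:greedy}, $f(R)\ge y(R)=\langle y,c\rangle$ for every ordering. Therefore
\begin{equation}\label{eq:three}
f(R)\ge m(R)+a\sum_vc_vc_{B(v)}\E D_v(\tilde U)+\sum_{j=1}^k\bigl\langle\E h^j(\tilde U)-\E h^j(U),c\bigr\rangle.
\end{equation}

\emph{The direct effect.}
By Lemma~\ref{lem:state}(a), $|\E D_v(\tilde U)-d_v|\le\Lambda a$. By Lemma~\ref{lem:clusters}, $c_{B(v)}=c_v$ for all but $O_*(\eps n)$ elements. Also $c_v^2=t(1-t)+(1-2t)c_v$, and $|\langle d,c\rangle|=O_*(\eps n)$. Together with~\eqref{eq:degree}, these show that the middle term of~\eqref{eq:three} equals
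\begin{equation}\label{eq:direct}
a\,t(1-t)\,d(N)\pm O_*(\eps)\,an=b\bigl(G-\langle m,\theta\rangle\bigr)\pm O(\eta)\,bn.
\end{equation}

\emph{The events $\mathcal E_j$ remain rare under the tilt.}
Fix $j$ and a singleton cluster $B=\{v\}$. The set $\{u\in[0,1]\colon\theta_v+u\notin W_j\}$ consists of at most two intervals, of total length $1-1/k$. Moving $U_B$ within one of them changes no comparison of $x_v$ with a point of $W_j$, so it does not change $h^j(U)$. Let $\mathcal F_B$ be the $\sigma$-field that reveals only the interval when $U_B$ lies in one of these intervals, and reveals $U_B$ otherwise. For any other cluster, let $\mathcal F_B$ reveal $U_B$. Then $h^j(U)$ is measurable with respect to the product of the $\mathcal F_B$.

On this product, the likelihood ratio of $\tilde U$ with respect to $U$ is
\[
Z=\prod_B(1+\xi_B),\qquad\xi_B=ac_B\,\E[2U_B-1\mid\mathcal F_B].
\]
The $\xi_B$ are independent, have mean zero, and satisfy $|\xi_B|\le a$. The variance of $2U_B-1$ is $1/3$, and hiding the position inside an interval of length $s$ removes $s^3/3$ from it. So for a singleton,
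\[
\E\xi_B^2\le a^2c_B^2\left(\frac13-\frac{(1-1/k)^3}{12}\right)\le\frac{1+\eta}{4}\,a^2c_B^2.
\]
For any other cluster, $\E\xi_B^2=a^2c_B^2/3\le|B|a^2c_B^2/4$. As $\sum_B|B|c_B^2\le\|c\|_2^2=t(1-t)n$, we obtain
\[
\sum_B\E\xi_B^2\le2qL,\qquad\text{where }q\triangleq1+\eta.
\]
Taylor's theorem gives $(1+\xi)^q\le1+q\xi+\frac{q\eta}{2(1-a)}\xi^2$ for $|\xi|\le a$. Hence $\E Z^q\le\exp(\eta q^2L/(1-a))$. For small $\eps$ we have $q^2/(1-a)\le1+3\eta$. By H\"older's inequality and~\eqref{eq:rare}, the probability of $\mathcal E_j$ when $U$ is replaced by $\tilde U$, with $U'$ still uniform and independent, is at most
\begin{equation}\label{eq:holder}
(\E Z^q)^{1/q}\Pr[\mathcal E_j]^{\eta/q}\le e^{-\eta^2L/q}\le1/n.
\end{equation}

\emph{The indirect effect.}
Let $z=h^j(U)-h^j(U')$ and $\tilde z=h^j(\tilde U)-h^j(U')$, with $U'$ independent of $(U,\tilde U)$. The $j$th term of the last sum in~\eqref{eq:three} is $\E\langle\tilde z,c\rangle$. By~\eqref{eq:holder},
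\[
|\E\langle\clip(\tilde z),c\rangle|\le2\rho f(R)+\rho.
\]
Let $\psi(s)=s-\clip(s)$. This function is odd, $1$-Lipschitz, and zero on $[-\rho,\rho]$. Since $z_v$ is symmetrically distributed, $\E\psi(z_v)=0$. Lemma~\ref{lem:state}(a) gives $|\tilde z_v-z_v|\le\Lambda a\le\rho/2$. Consequently
\[
|\E\psi(\tilde z_v)|\le\E|\psi(\tilde z_v)-\psi(z_v)|\le\Lambda a\Pr[|z_v|>\rho/2].
\]
By Lemmas~\ref{lem:state}(d) and~\ref{lem:clusters}, these probabilities sum to at most $2\beta n$. So the last sum in~\eqref{eq:three} has absolute value at most
\[
k\bigl(2\rho f(R)+\rho+2\Lambda a\beta n\bigr)\le\eta^2(40\eps n+1+2an)=O(\eta)\,bn.
\]
Combining this with~\eqref{eq:three} and~\eqref{eq:direct} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lipschitz}]
Put $\theta^\star=\ind_R/b$. Lemma~\ref{lem:tilt} can be rewritten as
\begin{equation}\label{eq:G}
G\le f(R)/b+\langle m,\theta-\theta^\star\rangle+O(\eta)n.
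\end{equation}
We bound the middle term by the standard analysis of online gradient descent~\cite{Zinkevich}. An update changes $\|\theta-\theta^\star\|_2^2$ by $-\frac2n\langle\hat m,\theta-\theta^\star\rangle+\|\hat m\|_2^2/n^2$. Summing over the $n^3$ iterations of the last phase, we find one in which
\[
\langle\hat m,\theta-\theta^\star\rangle\le\frac{\|\theta^\star\|_2^2}{2n^2}+\frac{\Lambda^2}{2}\le\Lambda^2.
\]
Here we used $nb^2\ge16\eta L\ge1$. As $\|\theta-\theta^\star\|_\infty\le\Lambda n^2+\sqrt n$, replacing $\hat m$ by $m$ adds at most $1$. By Lemma~\ref{lem:state}(c), \eqref{eq:G} and~\eqref{eq:R}, some ordering recorded in this iteration has value at most
\[
nG+O_*(n)\le\frac{nf(R)}b+O(\eta)n^2\le\frac{\OPT}{4\sqrt2\,\eps\,(\pi/8-2\eta)}+O(\eta)n^2\le\frac{\kappa\OPT}{\eps}+O(\eta)n^2.\qedhere
\]
\end{proof}

\section{Tight Information-Theoretic Hardness}\label{sec:hard}
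Let $L=\ln(2n^2(Q+n))$, and let $\tau=(v_1,\dots,v_n)$ be a uniformly random ordering of $N$. Consider the path $v_1,\dots,v_n$, in which the edge $\{v_i,v_{i+1}\}$ has weight
\[
w_i\triangleq\sqrt{2L\,i(n-i+1)/n}.
\]
Let $\Gamma$ be its cut function, and define
\[
f_1(S)\triangleq\min\{|S|,|\bar S|\},\qquad f_2(S)\triangleq\min_{T\subseteq N}\{\Gamma(T)+|S\triangle T|\}.
\]
As an envelope of $\Gamma$, the function $f_2$ is non-negative and submodular. It is symmetric because $\Gamma$ is, and it is positive on every cut. Taking $T\in\{\varnothing,N\}$ shows that $f_2\le f_1$.

\begin{lemma}\label{lem:hidden}
For every $S\subseteq N$, $\Pr_\tau[f_2(S)\ne f_1(S)]\le2ne^{-L}$.
\end{lemma}
\begin{proof}
By symmetry, assume $|S|\le n/2$. Let $p$ equal $1$ on $S$ and $-|S|/|\bar S|$ on $\bar S$. Then $\|p\|_\infty\le1$ and $p(N)=0$. By Lemma~\ref{lem:serfling}, with probability at least $1-2ne^{-L}$ we have $|p(N_{\tau,i})|\le w_i$ for all $1\le i<n$. In that case, summation by parts gives, for every $T$,
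\[
p(T)=\sum_{i=1}^{n-1}\bigl(\ind_T(v_i)-\ind_T(v_{i+1})\bigr)\,p(N_{\tau,i})\le\Gamma(T).
\]
Hence $|S|=p(S)\le p(T)+|S\triangle T|\le\Gamma(T)+|S\triangle T|$ for every $T$. So $f_2(S)\ge f_1(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the indistinguishability argument of~\cite{SF}. Fix the random choices of the algorithm, and answer its queries according to $f_1$. Consider the queried sets together with the proper prefixes of the output. These are at most $Q+n$ sets, and they do not depend on $\tau$. By Lemma~\ref{lem:hidden}, $f_2$ agrees with $f_1$ on all of them with probability at least $1-2n(Q+n)e^{-L}=1-1/n$. When it does, the algorithm produces the same output on $f_2$, and this output has value
\[
\sum_{i=1}^{n-1}\min\{i,n-i\}\ge\frac{n^2-1}{4}.
\]
By averaging, there is a fixed $\tau$ for which this happens with probability at least $1-1/n$ over the choices of the algorithm.

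On the other hand, $f_2(N_{\tau,i})\le\Gamma(N_{\tau,i})=w_i$. By concavity,
\[
\OPT(f_2)\le\sqrt{\frac{2L}n}\sum_{i=1}^{n}\sqrt{i(n+1-i)}\le\sqrt{\frac{2L}n}\int_0^{n+1}\sqrt{s(n+1-s)}\,ds=\sqrt{\frac{2L}n}\cdot\frac{\pi(n+1)^2}{8}.
\]
The quotient of the two bounds is $\frac{n-1}{n+1}\,\kappa\sqrt{n/L}$.
\end{proof}

\appendix
\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
We may assume $\ell\le r$. Split the coordinates into $\ell$ blocks of size at most $2r/\ell$. Let $s$ be drawn from an explicit space of $\poly(r)$ vectors whose coordinates are $4$-wise independent uniform signs~\cite{ABI}. The family consists of all vectors obtained from such an $s$ by negating an arbitrary set of blocks.

For a block $B$, put $X_B=\sum_{i\in B}s_iz_i$. Then $\E X_B^2=\|z_B\|_2^2$ and $\E X_B^4\le3\|z_B\|_2^4$. As in the fourth moment method~\cite{Berger}, H\"older's inequality gives
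\[
\E|X_B|\ge\frac{(\E X_B^2)^{3/2}}{(\E X_B^4)^{1/2}}\ge\frac{\|z_B\|_2}{\sqrt3}\ge\sqrt{\frac{\ell}{6r}}\,\|z_B\|_1.
\]
So some $s$ has $\sum_B|X_B|\ge\sqrt{\ell/(6r)}\,\|z\|_1$. Negate the blocks on which $X_B<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:state}(d)]
We discretize and apply the argument of~\cite{KKL}. Choose $r\ge1$ with $4\Lambda2^{-r}\le\rho/8$. Let $H$ be the conditional expectation of $h^j_v(U)$ given the first $r$ binary digits of each $U_B$ with $B\ne B(v)$. It is a function on a Boolean cube, with $|H|\le\Lambda$. By part (a), $|H-h^j_v|\le\rho/8$. By Chebyshev's inequality, it suffices to show that $\operatorname{Var}H\le\beta\rho^2/32$.

Let $H_i$ be half the change in $H$ when bit $i$ is flipped. Suppose this bit belongs to $U_B$, and let $U^{\oplus i}$ be $U$ with the bit flipped. The pairs $(U,U^B)$ and $(U^{\oplus i},U^B)$ have the same distribution. Jensen's inequality and the triangle inequality therefore give
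\[
\|H_i\|_1\le\tfrac12\E|h^j_v(U)-h^j_v(U^{\oplus i})|\le\E|h^j_v(U)-h^j_v(U^B)|\le I_{v,B},
\]
where norms are taken with respect to the uniform measure. Thus $\|H_i\|_1\le\delta$ and $|H_i|\le\Lambda$, and part (b) gives $\sum_i\|H_i\|_1\le4r\Lambda$.

The Fourier expansion of $H_i$ consists of the terms of $H$ whose index set contains $i$. The hypercontractive inequality (see~\cite[Chapter 9]{OD}) states that $\sum_S3^{-|S|}\hat F(S)^2\le\|F\|_{4/3}^2$ for every real function $F$ on the cube. Splitting the Fourier expansion of $H$ at degree $\Delta$, we get
\[
\operatorname{Var}H\le3^\Delta\sum_i\|H_i\|_{4/3}^2+\frac1\Delta\sum_i\|H_i\|_2^2\le4r\Lambda\left(3^\Delta\sqrt{\Lambda\delta}+\frac\Lambda\Delta\right).
\]
The last step uses $\|H_i\|_{4/3}^2\le\Lambda^{1/2}\|H_i\|_1^{3/2}$ and $\|H_i\|_2^2\le\Lambda\|H_i\|_1$. Choosing $\Delta$ large, and then $\delta$ small, completes the proof.
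\end{proof}

\end{document}
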